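# Optimal Remainders for the Entropy of Hypoelliptic Pseudodifferential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allard and Bölcskei proved that the entropy of a compact hypoelliptic pseudodifferential operator is asymptotic to the phase-space integral of $\ln_+(\sigma/\varepsilon)$, provided that the volume function of the symbol $\sigma$ is regularly varying. We estimate the difference of these two quantities with no assumption on the volume function, for complex symbols in general Weyl–Hörmander classes. In every Shubin class $\mathrm H\Gamma_\rho^{-m_+,-m_-}(\mathbb R^{2d})$ the remainder is optimal, including its logarithmic factors. Regular variation can be dropped from the asymptotic formula if and only if $(d-2\rho)m_+<d\,m_-$. It can always be dropped from the formula for the minimax risk.

## 1 Introduction

Let $T$ be a compact operator with singular values $s_1\ge s_2\ge\dots$, and let $\mathcal E_T\subset\ell^2$ be the real ellipsoid with these semi-axes. The entropy $H_T(\varepsilon)$ is the logarithm of the least number of closed $\varepsilon$-balls covering $\mathcal E_T$. The minimax risk $R_T(\kappa)$ is the smallest worst-case mean squared error for estimating a point of $\mathcal E_T$ in Gaussian white noise of level $\kappa$. To the operator $T$ and to a symbol $\sigma$ on $\mathbb R^{2d}$ we attach
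$$M_T(\lambda)=\#\{i:s_i\ge\lambda\},\qquad I_T(\varepsilon)=\sum_i\ln_+\frac{s_i}{\varepsilon},$$
$$V_\sigma(\lambda)=\operatorname{vol}\{|\sigma|>\lambda\},\qquad J_\sigma(\varepsilon)=\int_{\mathbb R^{2d}}\ln_+\frac{|\sigma(z)|}{\varepsilon}\,dz .$$

For $0<\rho\le1$ and $m_+\ge m_->0$, the Shubin class $\mathrm H\Gamma_\rho^{-m_+,-m_-}$ consists of the smooth real functions that satisfy, for large $z$,
$$c\langle z\rangle^{-m_+}\le|\sigma(z)|\le C\langle z\rangle^{-m_-},\qquad |\partial^\alpha\sigma(z)|\le C_\alpha|\sigma(z)|\langle z\rangle^{-\rho|\alpha|}.$$
Allard and Bölcskei [1, Theorem 1] proved that
$$H_T(\varepsilon)\sim J_\sigma(\varepsilon),\qquad\varepsilon\to0,\tag{1}$$
when $T$ quantizes a positive symbol in this class and $V_\sigma$ is regularly varying. They combine the Weyl law of Dauge and Robert [3] with Allard's comparison of $H_T$ and $I_T$ [2]. Both inputs require regularity of a counting function. Moreover, the second has an error of about $M_T^{1/2}$; see [5] for earlier work on coverings of ellipsoids.

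We determine the size of the error in (1) and the exact range of parameters in which (1) holds without regular variation. The difficulty is that $\sigma$ may have arbitrary critical points on the level set $\{|\sigma|=\varepsilon\}$, where $\ln_+$ is not smooth. Our main tool is a local version of the estimate
$$\hbar^d\operatorname{tr}\big(a(\sqrt\hbar\,\cdot)^W\big)_+=\int a_++O\big(\hbar^2\ln(1/\hbar)\big),\qquad\hbar\to0,\tag{2}$$
which holds for every real $a\in C_c^\infty(\mathbb R^{2d})$.

At a non-critical level, the remainder $O(\hbar^2)$ is due to Helffer and Robert [7]; see Mikkelsen [10] for non-smooth coefficients. Critical levels have been treated by Ivrii's rescaling technique [9], notably for Schrödinger operators and under conditions on the Hessian. For counting functions they were also treated by Zielinski [13], in terms of phase-space volumes. We are not aware of an earlier proof of (2) for arbitrary $a$. Our proof uses Ivrii's technique together with the scaling and the normal form of Fefferman and Phong [6].

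**Notation.** We write $z=(x,\omega)\in\mathbb R^{2d}$, $\langle z\rangle=(1+|z|^2)^{1/2}$, $t_+=\max\{t,0\}$, and $\ln_+t=\ln\max\{t,1\}$. The Weyl quantization of $a$ is $a^W$, and $\#$ is the product of Weyl symbols. The letters $c,C,K$ denote positive constants, and $O(\hbar^\infty)$ means $O(\hbar^N)$ for every $N$. The calculus is reviewed in Appendix A.

As in [1], each singular value counts as one real semi-axis. For the image of the complex unit ball it counts twice, and our entropy statements then hold with $2J_\sigma$ in place of $J_\sigma$.

## 2 Entropy and Minimax Risk without Regular Variation

Let $g$ be a Hörmander metric whose Planck function satisfies $h(z)\le C\langle z\rangle^{-\delta}$ for some $\delta>0$. Let $w$ be a $g$-weight tending to zero at infinity. We call a complex symbol $\sigma\in S(w,g)$ *admissible* if $|\sigma|\ge cw$ outside a compact set.

Symbols in $\mathrm H\Gamma_\rho^{-m_+,-m_-}$ are admissible, with $g=\langle z\rangle^{-2\rho}|dz|^2$, $h=\langle z\rangle^{-2\rho}$, and $w=|\sigma|$ near infinity.

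**Theorem 1.** *Let $\sigma$ be admissible, $T=\sigma^W$, and $0<\theta<1$. For all small $\varepsilon$,*
$$|H_T(\varepsilon)-J_\sigma(\varepsilon)|\le C\left(\int_{|\sigma|>\theta\varepsilon}h^2+\int_{\theta\varepsilon<|\sigma|<\varepsilon/\theta}h^2\ln\frac1h+\ln\frac{V_\sigma(\theta\varepsilon)}{\varepsilon}\right).\tag{3}$$
*If $\sigma$ is real and $g$ is symmetric, the same holds for the left and right quantizations. In each of these cases, if $\sigma$ has no zeros and the quantization of $1/\sigma$ has a bounded inverse, then (3) also holds for that inverse.*

*Proof.* See Section 4.1.

Suppose that $V_\sigma(\lambda/2)=O(V_\sigma(\lambda))$, as is the case under regular variation. We have $J_\sigma(\varepsilon)\ge V_\sigma(2\varepsilon)\ln2$ and $J_\sigma(\varepsilon)/\ln(1/\varepsilon)\to\infty$. The right-hand side of (3) is therefore $o(J_\sigma)$, so Theorem 1 contains [1, Theorem 1].

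In the Shubin classes, (3) gives the optimal remainder for all values of the parameters. Put
$$\Xi(\varepsilon)=\begin{cases}\varepsilon^{-(2d-4\rho)/m_-}\ln(1/\varepsilon),&d>2\rho,\\ \ln^2(1/\varepsilon),&d=2\rho\text{ and }m_+>m_-,\\ \ln(1/\varepsilon),&\text{otherwise.}\end{cases}$$

**Theorem 2.** *If $T$ is the left, right, or Weyl quantization of $\sigma\in\mathrm H\Gamma_\rho^{-m_+,-m_-}$, then*
$$H_T(\varepsilon)=J_\sigma(\varepsilon)+O(\Xi(\varepsilon)).$$
*For every choice of $d,\rho,m_\pm$, the class contains a symbol with*
$$\limsup_{\varepsilon\to0}\frac{|H_{\sigma^W}(\varepsilon)-J_\sigma(\varepsilon)|}{\Xi(\varepsilon)}>0.$$

*Proof.* See Section 4.2.

The next result decides when regular variation is superfluous.

**Theorem 3.** *Fix one of the three quantizations. Relation (1) holds for all strictly positive $\sigma\in\mathrm H\Gamma_\rho^{-m_+,-m_-}$ if and only if*
$$(d-2\rho)\,m_+<d\,m_-.\tag{4}$$
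*If $(d-2\rho)m_+>d\,m_-$, there is such a symbol with $\liminf_{\varepsilon\to0}H_T(\varepsilon)/J_\sigma(\varepsilon)=0$.*

*Proof.* See Section 4.3.

Condition (4) is automatic when $m_+=m_-$ or $d\le2\rho$. For the minimax risk there is no threshold, and [1, Corollary 3] holds with no assumption on $V_\sigma$.

**Corollary 4.** *For all $\sigma$ and $T$ as in Theorem 1,*
$$R_T(\kappa)\sim\kappa^2\int\Big(1-\frac{\varepsilon_\kappa}{|\sigma|}\Big)_+dz,\qquad\kappa\to0,$$
*where $\varepsilon_\kappa$ is the unique solution of $\kappa^2\int_{|\sigma|>\varepsilon}\frac1{|\sigma|\varepsilon}\big(1-\frac\varepsilon{|\sigma|}\big)dz=1$.*

*Proof.* See Section 4.4.

## 3 Application to Weighted Sobolev Spaces

For $r,s,c>0$, the unit ball of the norm $\|(I-\Delta)^{s/2}(1+c|x|^2)^{r/2}f\|_{L^2}$ is the image of the $L^2$ unit ball under the left quantization $T$ of
$$\sigma(x,\omega)=(1+c|x|^2)^{-r/2}(1+4\pi^2|\omega|^2)^{-s/2}.$$
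The leading term of $J_\sigma$ is computed in [1, Theorem 5]. This symbol is not hypoelliptic in Shubin's sense, because $\partial_x\sigma/\sigma$ does not decay in $\omega$. It is admissible, however, so Theorem 1 justifies (1) for it and supplies a remainder.

**Theorem 5.** *For this operator, Corollary 4 applies, and*
$$H_T(\varepsilon)=J_\sigma(\varepsilon)+O\big(\varepsilon^{-(d-2)_+/\min\{r,s\}}\ln^3(1/\varepsilon)\big).$$

*Proof.* See Section 4.4.

## 4 Proofs

### 4.1 Proof of Theorem 1

We first state three auxiliary results, which are proved in Sections 4.5–4.7.

**Lemma 6.** *Let $T$ be compact, $0<\theta<1$, and $\varepsilon<s_1$. Suppose that $K=M_T(\theta\varepsilon)\ge2/(1-\theta)$. Then, with an absolute constant $C$,*
$$0\le H_T(\varepsilon)-I_T(\varepsilon)\le C\big(\ln K+\ln\ln(3s_1/\varepsilon)\big).$$

The other two results are local. A *frame* is an affine bijection $\Lambda(y)=z_0+Ly$ of $\mathbb R^{2d}$. With $\Theta_0$ as in Appendix A, put
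$$\operatorname{Op}(a)=(a\circ\Lambda^{-1})^W,\quad\Theta=L^{-1}\Theta_0L^{-\mathsf T},\quad\tau=|\det L|^{-1}\operatorname{tr},\quad\|B\|_1=\tau(|B|).$$
Let $\Sigma_K$ be the space of functions with $|\partial^\alpha a|\le C_\alpha\langle y\rangle^K$ for all $\alpha$. We work with families of such objects, and all bounds are uniform over the family. A *cutoff* is a function bounded in $\Sigma_0$ and supported in a fixed ball.

A *local model* $(A,a,\phi)$ with parameter $\hbar\in(0,1]$ consists of a frame with $\|\Theta\|\le C\hbar$, a bounded self-adjoint operator $A$, a real function $a$ bounded in some $\Sigma_K$, and a cutoff $\phi$. We require that $E=A-\operatorname{Op}(a)$ satisfy
$$\|E\operatorname{Op}(\psi)\|_1=O(\hbar^\infty),\qquad\|E\operatorname{Op}(b)\|_1\le\hbar^{-K}\|b\|_*\quad(b\in\mathcal S).\tag{5}$$
Here $\psi$ is a cutoff equal to $1$ on the $c$-neighborhood $\Omega$ of $\operatorname{supp}\phi$, and $\|\cdot\|_*$ is a fixed Schwartz seminorm. No uniform bound on $\|A\|$ is assumed.

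If $\chi$ is a cutoff supported in $\Omega$, then $\chi-\psi\#\chi=O(\hbar^\infty)$ in $\mathcal S$. Hence
$$\|E\operatorname{Op}(\chi)\|_1=O(\hbar^N)\quad\text{for every }N,\tag{6}$$
with a constant controlled by finitely many derivatives of $\chi$. We may therefore split $\phi$ by a partition of unity. After shrinking $\psi$, we may also modify $a$ outside a fixed neighborhood of $\operatorname{supp}\phi$.

Define
$$\mathcal D(f)=\tau\big(\operatorname{Op}(\phi)f(A)\big)-\int\phi f(a)\,dy,$$
and write $\mathcal D_+$ when $f(t)=t_+$. Note that $\mathcal D(1)=0$, and that $\mathcal D(f)=O(\hbar^\infty)$ for $f(t)=t$. With summation over repeated indices and subscripts denoting derivatives, put
$$P_a=\Theta^{ij}\Theta^{kl}a_{ik}a_{jl},\qquad Q_a=\Theta^{ij}\Theta^{kl}a_{ik}a_ja_l.$$

**Lemma 7.** *The following hold in every local model.*

*(i) There is $K$ such that, for smooth $f$ supported in a fixed bounded interval,*
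$$\mathcal D(f)=-\int\phi\Big(\tfrac1{16}f''(a)P_a+\tfrac1{24}f'''(a)Q_a\Big)+O(\hbar^3\|f\|_{C^K}).$$

*(ii) If a Borel function $f$ vanishes within distance $c$ of $a(\operatorname{supp}\phi)$, then*
$$\|f(A)\operatorname{Op}(\phi)\|_1=O(\hbar^\infty)\sup_t|f(t)|/\langle t\rangle.$$

**Proposition 8.** *In every local model, $|\mathcal D_+|\le C\hbar^2\ln(2/\hbar)$.*

**Localization.** Put $A=T^*T=a^W$ and $p=|\sigma|^2$. Then
$$a=p+\tfrac i2\nabla\bar\sigma\cdot\Theta_0\nabla\sigma\mod S(w^2h^2,g).\tag{7}$$
Fix $\eta>0$, small in terms of $\theta$. Take a partition of unity $(\phi_j)$ subordinate to $g$-balls $B_j$ with centers $z_j$ and a small fixed radius. Put $w_j=|\sigma(z_j)|$ and $h_j=h(z_j)$.

Outside a finite set $\mathcal F$ of indices, $h_j$ is small, $w_j\asymp w(z_j)$, and both $a/w_j^2$ and $p/w_j^2$ lie in $[1-\eta,1+\eta]$ on $4B_j$. For such $j$, choose the frame $z_j+L_jy$ with $g_{z_j}(L_jy)=|y|^2$. Then $\|\Theta\|\le Ch_j$ and $1\le|\det L_j|\asymp\operatorname{vol}B_j$.

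Take cutoffs $\psi_j,\zeta_j$ supported in $3B_j,4B_j$ and equal to $1$ on $2B_j,3B_j$, respectively. We claim that $(w_j^{-2}A,\,w_j^{-2}\zeta_ja,\,\phi_j)$ is a local model with parameter $h_j$.

The symbols $w_j^{-2}h_j^{-N}\psi_j$ are bounded in $S(w^{-2}h^{-N},g)$, and every term in the expansion of their product with $(1-\zeta_j)a$ vanishes. These products are thus bounded in every $S(h^{N'},g)$, and their quantizations are bounded in trace norm. This proves the first condition in (5). The second follows from $\|E\|\le Cw_j^{-2}\le Ch_j^{-K}$.

For $F$ vanishing near $0$, the operator $F(A)$ has finite rank, and therefore
$$\operatorname{tr}F(A)-\int F(a)=\sum_j\Delta_j(F),\qquad\Delta_j(F)=\operatorname{tr}(\phi_j^WF(A))-\int\phi_jF(a).\tag{8}$$
For $j\notin\mathcal F$ we have $\Delta_j(F)=|\det L_j|\,\mathcal D(F(w_j^2\,\cdot))$. Errors of size $O(h_j^\infty)|\det L_j|$ have a bounded sum, since $h^N$ is integrable for large $N$.

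**The logarithmic sum.** Take $F=\ln_+(\cdot/\varepsilon^2)$, so that $\operatorname{tr}F(A)=2I_T(\varepsilon)$. The indices in $\mathcal F$ contribute $O(\ln(1/\varepsilon))$.

For the other indices put $t_j=\varepsilon^2/w_j^2$ and $f=\ln_+(\cdot/t_j)$. By Lemma 7(ii), only the restriction of $f$ to $[1-2\eta,1+2\eta]$ matters, up to an error $O(h_j^\infty\ln(1/\varepsilon))$. There are three cases.

- If $t_j\ge1+3\eta$, the restriction is zero.
- If $t_j\le1-3\eta$, it is $\ln t$ plus a constant. Lemma 7(i) gives $O(h_j^2)$.
- Otherwise, it is a bounded affine function plus $\int(t-u)_+\,d\nu(u)$, where $\nu=f''$ has bounded total variation on the interval. Proposition 8, applied to $A-u$, gives $O(h_j^2\ln(2/h_j))$.

In the last two cases $|\sigma|>\theta\varepsilon$ on $B_j$, and in the last case also $|\sigma|<\varepsilon/\theta$. Hence $|2I_T(\varepsilon)-\int F(a)|$ is bounded by the right-hand side of (3).

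**Replacing $a$ by $p$.** Where $\sigma\ne0$, the vector field $X=-\frac12\Theta_0\operatorname{Im}(\nabla\sigma/\sigma)$ is locally Hamiltonian, hence divergence-free. Formula (7) says that $a=p+X\cdot\nabla p+O(w^2h^2)$.

In the $j$-th frame, $X=O(h_j)$ with all derivatives. Thus $a(y)=p(y+X(y))+O(w_j^2h_j^2)$, and the map $y\mapsto y+X(y)$ has Jacobian $1+O(h_j^2)$. The function $f-f(1)$ is uniformly bounded and Lipschitz near $1$. Changing variables gives
$$\int\phi_jF(a)\,dz=\int(\phi_j-X\cdot\nabla\phi_j)F(p)\,dz+O(h_j^2\operatorname{vol}B_j).$$
The constant $f(1)$ causes no error, because $\int X\cdot\nabla\phi_j=0$. When $t_j\ge1+3\eta$, both integrals vanish.

The function $X\cdot\nabla\sum_{j\notin\mathcal F}\phi_j$ is bounded and compactly supported, so it contributes $O(\ln(1/\varepsilon))$. Since $\int F(p)=2J_\sigma(\varepsilon)$, we have proved (3) with $I_T$ in place of $H_T$.

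**Counting singular values.** We next show that, for each $\theta\in(0,1)$ and all $\lambda>0$,
$$\theta V_\sigma(\lambda/\theta)-C\le M_T(\lambda)\le\theta^{-1}V_\sigma(\theta\lambda)+C.\tag{9}$$
For the upper bound, let $f$ increase smoothly from $0$ to $1$ on $[1-\eta,1]$. Lemma 7 and (8) give
$$M_T(\lambda)\le\operatorname{tr}f(A/\lambda^2)\le\int_{|\sigma|>\theta\lambda}(1+Ch^2)+C,$$
which suffices because $h\to0$ at infinity.

For the lower bound, fix a small $h_0$. Let $\Phi$ be the sum of those $\phi_j$ with $j\notin\mathcal F$, $h_j\le h_0$, and $(1-2\eta)w_j^2\ge\lambda^2$. The symbol $u=(\theta^{-1/2}-\Phi)^{1/2}$ is bounded in $S(1,g)$ and is constant outside $\{h\le Ch_0\}$. Hence $u\#u=u^2+O(h_0)$ in $S(1,g)$, and so $\Phi^W\le\theta^{-1}$ if $h_0$ is small. By Lemma 7(ii),
$$\theta^{-1}M_T(\lambda)\ge\operatorname{tr}\big(\Phi^W\mathbf 1_{[\lambda^2,\infty)}(A)\big)=\int\Phi+O(1)\ge V_\sigma(\lambda/\theta)-C.$$
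This proves (9). Lemma 6 and (9), both used with $\sqrt\theta$, now give (3).

**Other quantizations and inverses.** It suffices to show in each case that $T=b^W$ with $b$ admissible and $|b|=|\sigma|(1+O(h^2))$ near infinity. Indeed, then
$$|J_b(\varepsilon)-J_\sigma(\varepsilon)|\le C\int_{|\sigma|>\theta\varepsilon}h^2+C\ln(1/\varepsilon),$$
and (3) and (9) for $(b,\sqrt\theta)$ imply the same estimates for $(\sigma,\theta)$.

For the left and right quantizations of a real symbol, the first correction to the Weyl symbol is purely imaginary. This gives the required property.

For the same reason, the quantization of $1/\sigma$ is $b_1^W$ with $|b_1|=|\sigma|^{-1}(1+O(h^2))$. The Poisson bracket of $b_1$ and $1/b_1$ vanishes, so a parametrix has symbol $q=1/b_1$ modulo $S(wh^2,g)$ near infinity. Write $b_1^Wq^W=I+K_1$ and $q^Wb_1^W=I+K_2$, where $K_1,K_2$ have Schwartz kernels. The inverse is then $T=q^W-K_2q^W+K_2TK_1$, whose symbol differs from $q$ by a Schwartz function. ∎

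### 4.2 Proof of Theorem 2

The set $\{|\sigma|>\theta\varepsilon\}$ lies in a ball of radius $C\varepsilon^{-1/m_-}$. If $m_+=m_-$, the second domain of integration in (3) lies, apart from a fixed compact set, in $\{|z|\asymp\varepsilon^{-1/m_-}\}$. The upper bound therefore follows from (3). By Lemma 6 and (9), we also have
$$H_T(\varepsilon)=I_T(\varepsilon)+O(\ln(1/\varepsilon)).\tag{10}$$

**Optimality when $\Xi=\ln(1/\varepsilon)$.** The Weyl quantization of $\sigma=\langle z\rangle^{-m_-}$ is diagonal in the Hermite basis. Replace $N$ of its nonzero eigenvalues by zero. The new symbol $\sigma_N$ differs from $\sigma$ by a real polynomial times a Gaussian. It belongs to the same class and, being real-analytic, is nonzero almost everywhere.

Dominated convergence on a compact set, and integrability of $\ln|\sigma_N/\sigma|$ outside it, give $J_{\sigma_N}-J_\sigma=o(\ln(1/\varepsilon))$. On the other hand, $I_T$ has decreased by $N\ln(1/\varepsilon)+O(1)$. Since the constant in Lemma 6 is absolute,
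$$H_{\sigma_N^W}(\varepsilon)-J_{\sigma_N}(\varepsilon)\le(C-N)\ln(1/\varepsilon)$$
for small $\varepsilon$, with $C$ independent of $N$. Take $N>C$.

**A symbol with plateaus and bumps.** From now on let $d\ge2\rho$. Choose $R_k\to\infty$ sufficiently fast, and put $r_k=R_k^{m_-/m_+}$.

Let $u_0$ be the continuous function that follows the line $m_+t$, except that for each $k$ it is constant on $[\ln r_k-1,\ln R_k+3]$ and then has slope $2m_+$ until it rejoins the line. Let $u$ be its convolution with a nonnegative mollifier supported in $[-1,1]$. Then
$$\sigma_0(z)=e^{-u(\ln\langle z\rangle)}$$
belongs to $\mathrm H\Gamma_1^{-m_+,-m_-}$. It equals a constant $\varepsilon_k\asymp R_k^{-m_-}$ on $\{r_k\le|z|\le4R_k\}$.

Write $y=(y',y'')$, where $y'=(x_1,\omega_1)$. Fix a smooth function $b(y)=b_1(y')b_2(y'')$, supported in $\{|y|\le1/10\}$, with $0\le b_1,b_2\le1$ and the following properties.

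- The function $b_1$ takes the value $1$ only at the origin, where it has a nondegenerate maximum. At level $1/2$ it has exactly one critical point, a nondegenerate saddle.
- The function $b_2$ equals $1$ exactly on a closed ball of positive radius, and $\nabla b_2\ne0$ where $0<b_2<1$. This factor is omitted if $d=1$.

For each radius $R=4^{-i}R_k\ge r_k$ with $i\ge0$, choose $\asymp R^{2d(1-\rho)}$ disjoint balls of radius $R^\rho$ in $\{R\le|z|\le3R\}$. We call these the balls of generation $k$. On such a ball, with center $z_\nu$, set
$$\sigma(z_\nu+R^\rho y)^2=\varepsilon_k^2(1+b(y)).$$
Elsewhere set $\sigma=\sigma_0$. Then $\sigma_0\le\sigma\le\sqrt2\sigma_0$ and $\sigma\in\mathrm H\Gamma_\rho^{-m_+,-m_-}$. For each of the three quantizations, the Weyl symbol $a$ of $A=T^*T$ equals $p=\sigma^2$ modulo $S(\sigma^2h^2,g)$.

**Optimality in the other two cases.** Put $W_k=\sum_RR^{2d-4\rho}$, summed over the radii of generation $k$. Then $W_k\ln R_k\asymp\Xi(\varepsilon_k)$.

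Let $\varpi_\mu$ be a nonnegative mollifier of width $\mu=R_k^{-\delta'}$, with $\delta'>0$ small. Let $f$ be $\varpi_\mu*(\cdot)_+$ multiplied by a fixed cutoff that is supported in $(-1/4,1/4)$ and equals $1$ near $0$. Thus $f''=\varpi_\mu+O(1)$. Apply (8) to $F(t)=f(t/\varepsilon_k^2-3/2)$.

By Lemma 7(ii), only indices with $w_j^2/\varepsilon_k^2\in[1.1,2]$ matter, up to a total error $O(1)$. For these, either $z_j$ lies in a ball of generation $k$ or $|z_j|\asymp r_k$. Hence $\sum h_j^2\operatorname{vol}B_j=O(W_k)$. Also $h_j\mu^{-K}\le1$ if $\delta'$ is small.

Apply Lemma 7(i) and replace $a$ by $p$. Integration by parts gives $\int F'''(p)Q_p=-\int F''(p)P_p$, and so
$$\operatorname{tr}F(A)-\int F(p)=-\frac1{48}\int F''(p)P_p\,dz+O(W_k),\tag{11}$$
where $P$ is now formed with $\Theta_0$.

Outside the balls, the integrand is supported where $|z|\asymp r_k$ and $u'\ge c$. On this set, $P_p=O(\varepsilon_k^4r_k^{-4})$ and $\int|F''(p)|=O(\varepsilon_k^{-4}r_k^{2d})$. Its contribution is therefore $O(W_k)$.

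A ball of radius $R^\rho$ contributes
$$-\tfrac1{48}R^{2d\rho-4\rho}\int f''(b-\tfrac12)P_b\,dy.$$
The critical set of $b$ at level $1/2$ is $Z=\{\text{saddle}\}\times\{b_2=1\}$. On $Z$ we have $P_b=2(2\pi)^{-2}\det b_1''<0$. Fix a neighborhood of $Z$ on which $P_b\le-c$. By the Morse lemma, the integral of $\varpi_\mu(b-\frac12)$ over this neighborhood is at least $c\ln(1/\mu)$. Its integral over the complement is bounded. Thus (11) is at least $cW_k\ln R_k$ for large $k$.

Finally, with $G(\varepsilon)=(\varepsilon\partial_\varepsilon)^2[F(\varepsilon^2)]$, we have $F(s^2)=\int\ln_+(s/\varepsilon)G(\varepsilon)\,d\varepsilon/\varepsilon$. The left-hand side of (11) therefore equals
$$\int(I_T-J_\sigma)(\varepsilon)\,G(\varepsilon)\,\frac{d\varepsilon}\varepsilon.$$
The function $G$ is supported in $[\varepsilon_k,2\varepsilon_k]$, and $\int|G|\,d\varepsilon/\varepsilon\le C$. So $|I_T-J_\sigma|\ge c\,\Xi$ at some point of this interval, and (10) completes the proof. ∎

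### 4.3 Proof of Theorem 3

We always have $J_\sigma(\varepsilon)\ge c\varepsilon^{-2d/m_+}$. Under (4) this gives $\Xi=o(J_\sigma)$, and (1) follows from Theorem 2.

Suppose that (4) fails. Then $d>2\rho$, and we take the symbol with bumps from Section 4.2. We show that the tops of the bumps contribute to $J_\sigma$ but not to the entropy.

**The top of a bump.** In the frame $z_\nu+R^\rho y$ we have $\Theta=\hbar\Theta_0$ with $\hbar=R^{-2\rho}$. Choose $v\in C_c^\infty(\mathbb R^2)$ equal to a small positive multiple of $x_1+i\omega_1$ near $0$, with $|v|^2\le(1-b_1)/2$. Then
$$\bar v\#v=|v|^2+\hbar q+O(\hbar^2),$$
where $q$ is real and $q(0)<0$. For some $c_0>0$ and all small $\hbar$, it follows that
$$1-b-|v|^2-\hbar q-3c_0\hbar\ge0.$$
The Fefferman–Phong inequality and $\operatorname{Op}(v)^*\operatorname{Op}(v)\ge0$ give $\operatorname{Op}(b)\le1-3c_0\hbar+O(\hbar^2)$.

Let $\chi_\nu$ be a cutoff equal to $1$ on $\{|y|\le1/8\}$ and supported in $\{|y|\le1/6\}$. Let $A'=A/\varepsilon_k^2-1$, and let $a'$ be its symbol, cut off outside $\{|y|\le1/2\}$. As in Section 4.1, $(A',a',\chi_\nu)$ is a local model. Since $a'=b+O(\hbar^2)$, the operator $A_0=\operatorname{Op}(a')$ is at most $1-2c_0\hbar$.

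Away from $\operatorname{supp}b$ the symbol $\sigma$ is constant on the ball, so $a'=O(\hbar^\infty)$ there with all derivatives. Hence
$$Y=A'\operatorname{Op}(\chi_\nu)-\operatorname{Op}(\chi_\nu)A_0\quad\text{satisfies}\quad\|Y\|_1=O(\hbar^\infty).$$

Put $\lambda_k^2=(2-c_0R_k^{-2\rho})\varepsilon_k^2$ and $\Pi=\mathbf 1_{[\lambda_k^2,\infty)}(A)$. On the range of $\Pi$ we have $A'\ge1-c_0\hbar$. Therefore
$$\Pi\operatorname{Op}(\chi_\nu)=\int_0^\infty e^{-tA'}\Pi Ye^{tA_0}\,dt,\qquad\|\Pi\operatorname{Op}(\chi_\nu)\|_1\le\frac{\|Y\|_1}{c_0\hbar}=O(\hbar^\infty).$$

**Conclusion.** Compute $\operatorname{tr}\Pi$ with the partition of unity formed by the $\chi_\nu$ of generation $k$ and the functions $\phi_j(1-\sum_\nu\chi_\nu)$. If $B_j$ misses $\{|z|\le r_k\}$, then $\sigma\le\varepsilon_k$ on the support of the latter function, and Lemma 7(ii) applies. Each remaining index contributes $O(\operatorname{vol}B_j)$. Thus
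$$M_T(\lambda_k)=O(r_k^{2d}).$$
With $\lambda_k^+=\sqrt2\varepsilon_k$, (10) now gives
$$H_T(\lambda_k)=O(r_k^{2d}\ln R_k),\qquad H_T(\lambda_k)-H_T(\lambda_k^+)=o(r_k^{2d}).\tag{12}$$

In a ball with $R=R_k$, we have $\ln(\sigma/\lambda_k)\ge c\hbar$ on a fraction at least $c\hbar$ of the volume. Also, $\sigma\le\lambda_k^+$ for $|z|\ge r_k$, and $\sigma\le\lambda_k^+(r_k/|z|)^{2m_+}$ for $|z|\le r_k$. Hence
$$J_\sigma(\lambda_k)-J_\sigma(\lambda_k^+)\ge cR_k^{2d-4\rho},\qquad J_\sigma(\lambda_k^+)=O(r_k^{2d}).\tag{13}$$

Failure of (4) means that $R_k^{2d-4\rho}\ge r_k^{2d}$, so (12) and (13) are incompatible with (1). If the reverse inequality to (4) is strict, they give $H_T(\lambda_k)/J_\sigma(\lambda_k)\to0$. ∎

### 4.4 Proofs of Corollary 4 and Theorem 5

Pinsker's theorem ([11]; see also [2, Section 3]) states that, for every nonzero compact $T$,
$$R_T(\kappa)\sim\inf_{\varepsilon>0}\Big\{\varepsilon^2+\kappa^2\sum_i(1-\varepsilon/s_i)_+^2\Big\},\qquad\kappa\to0.$$
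Let $\mathcal P(\kappa)$ be the same infimum with $\int(1-\varepsilon/|\sigma|)_+^2$ in place of the sum. The sum equals $\int_\varepsilon^\infty M_T(\lambda)\,\partial_\lambda(1-\varepsilon/\lambda)^2\,d\lambda$, and the integral has the same expression in terms of $V_\sigma$.

By (9), the first infimum lies between $\theta^2\mathcal P-C\kappa^2$ and $\theta^{-2}\mathcal P+C\kappa^2$. Since $\mathcal P/\kappa^2\to\infty$ and $\theta$ is arbitrary, $R_T\sim\mathcal P$. The function minimized in $\mathcal P$ is strictly convex, and its critical point is $\varepsilon_\kappa$. Its value there is the expression in Corollary 4. ∎

For Theorem 5, take $g=\langle x\rangle^{-2}|dx|^2+\langle\omega\rangle^{-2}|d\omega|^2$ and $w=\sigma$. Then $h^{-1}=\langle x\rangle\langle\omega\rangle$, and $\operatorname{vol}\{h^{-1}\le t\}=O(t^d\ln t)$ for $t\ge2$. On $\{\sigma>\theta\varepsilon\}$ we have $h^{-1}\le C\varepsilon^{-1/\min\{r,s\}}$. Summing over dyadic values of $h$ in (3) gives the claim. ∎

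### 4.5 Proof of Lemma 6

The lower bound follows by projecting onto the coordinates with $s_i>\varepsilon$ and comparing volumes. For the upper bound we use a random covering, in the manner of Rogers [12].

Rescale so that $\varepsilon=1+1/K$. Let $s_1,\dots,s_M$ be the semi-axes exceeding $1$, and put $D=\operatorname{diag}(s_1,\dots,s_M)$. Then $M\le K$ and $\ln\det D\le I_T(\varepsilon)+1$.

For $x\in\mathcal E_T$ and $v\in\mathbb R^M$, put
$$u_i=\frac{\sqrt{s_i^2-1}}{s_i^2}x_i,\qquad y_i=\sqrt{s_i^2-1}\,v_i\qquad(i\le M),$$
and $y_i=0$ for $i>M$. Then $|u|\le1$, and $(x_i-y_i)^2+v_i^2=x_i^2/s_i^2+s_i^2(v_i-u_i)^2$ for $i\le M$. Consequently,
$$\|x-y\|^2\le1+|D(v-u)|^2-|v|^2.\tag{14}$$

Let $\eta=1/(2K)$. Say that $v$ *serves* $u$ if $|D(v-u)|\le(1-\eta)|v|$. Take a maximal $(Ks_1)^{-1}$-separated subset $\mathcal N$ of the unit ball containing $0$. It has at most $(3Ks_1)^M$ points.

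If $v$ serves a point of $\mathcal N$ nearest to $u$, then
$$|D(v-u)|^2\le\big((1-\eta)|v|+1/K\big)^2\le|v|^2+2/K,$$
and (14) gives $\|x-y\|\le\varepsilon$. It is thus enough to serve every point of $\mathcal N$. The point $0$ serves itself.

Let $u\in\mathcal N\setminus\{0\}$. The points serving $u$ lie in the annulus $(2Ks_1)^{-1}\le|v|\le2K$. The map $v\mapsto D(v-u)/|v|$ sends them onto the ball of radius $1-\eta$, because $v\mapsto u+|v|D^{-1}\xi$ is a contraction for $\xi$ in that ball. At these points its Jacobian has modulus
$$\det D\,|v|^{-M-2}|u\cdot v|\le2\det D\,|v|^{-M}.$$

Choose $v$ at random in the annulus, with density proportional to $|v|^{-M}$. Since $(1-\eta)^M\ge1/2$, it serves $u$ with probability at least
$$\pi_0=\big(4K\ln(4K^2s_1)\det D\big)^{-1}.$$
By the union bound, some choice of $\lceil\pi_0^{-1}K\ln(4Ks_1)\rceil$ points serves all of $\mathcal N\setminus\{0\}$. Taking logarithms proves the lemma. ∎

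### 4.6 Proof of Lemma 7

We may assume that $a$ is bounded in $\Sigma_0$. Define $u_0=1$ and, for $k\ge1$,
$$\partial_su_k=ie^{-isa}\sum_{j=1}^k\frac{(i/2)^j}{j!}\Theta^j(a,e^{isa}u_{k-j}),\qquad u_k|_{s=0}=0.$$
Each $u_k$ is a polynomial in $s$ with coefficients $O(\hbar^k)$ in $\Sigma_0$. Direct calculation gives
$$u_1=0,\qquad u_2=\frac{s^2}{16}P_a+\frac{is^3}{24}Q_a.$$

Put $U_s=e^{isa}\sum_{k<N}u_k$. Each seminorm of $\partial_sU_s-ia\#U_s$ is $O(\hbar^N\langle s\rangle^K)$ for some $K$. Up to an error of the same kind in $\mathcal S$, the symbol $U_s\#\phi$ is supported in $\operatorname{supp}\phi$. By (5), (6), and Duhamel's formula,
$$\|e^{isA}\operatorname{Op}(\phi)-\operatorname{Op}(U_s)\operatorname{Op}(\phi)\|_1\le C_N\hbar^N\langle s\rangle^{K_N}.\tag{15}$$
Taking $N=3$ and using Fourier inversion proves (i).

For (ii), choose a cutoff $\chi$ on $\mathbb R$ with $\chi=1$ near $a(\operatorname{supp}\phi)$ and $f\chi=0$. By (15) and Fourier inversion,
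$$\chi(A)\operatorname{Op}(\phi)=\operatorname{Op}(\chi_N)\operatorname{Op}(\phi)+O(\hbar^N),$$
where $\chi_N$ is bounded in $\Sigma_0$ and equals $1$ near $\operatorname{supp}\phi$. Thus $\|(1-\chi(A))\operatorname{Op}(\phi)\|_1=O(\hbar^N)$, which proves (ii) for bounded $f$.

In general, $(A+i)\operatorname{Op}(\phi)=\operatorname{Op}(\tilde\phi)+O(\hbar^N)$ with a cutoff $\tilde\phi$ supported in $\operatorname{supp}\phi$. Apply the bounded case to $f(t)/(t+i)$ and $\tilde\phi$. ∎

### 4.7 Proof of Proposition 8

We start with the non-critical case. It is classical [7, 9], but we include a proof because we need uniformity in $\Theta$.

**Lemma 9.** *In every local model, $\mathcal D_+=O(1)$. If $|a|\ge c$ on $\operatorname{supp}\phi$, then $\mathcal D_+=O(\hbar^\infty)$. If $|a|+|\nabla a|\ge c$ on $\operatorname{supp}\phi$, then $\mathcal D_+=O(\hbar^2)$.*

*Proof.* The first claim follows from $\|A_+\operatorname{Op}(\phi)\|_1\le\|A\operatorname{Op}(\phi)\|_1\le C$. For the second, split $\phi$ according to the sign of $a$ and use Lemma 7(ii).

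For the third, a partition of unity and a rotation reduce us to the following situation: $a$ is bounded in $\Sigma_0$, $\partial_1a\ge c$ on a ball $B\subset\Omega$, and $\operatorname{supp}\phi\subset\frac14B$. We claim that, for a small $t_0>0$ and every cutoff $\chi$ supported in $\frac12B$,
$$|\tau(\operatorname{Op}(\chi)e^{isA})|\le C_N\langle s\rangle^{-N},\qquad|s|\le t_0/\hbar.\tag{16}$$

Put $A_0=\operatorname{Op}(a)$. Given $b$ bounded in $\Sigma_0$, solve
$$\partial_sb_s=i(a\#b_s-b_s\#a)+O(\hbar^{N+1}),\qquad b_0=b,$$
by successive transport equations along the Hamiltonian flow $\Phi_s$ of $a$. This flow has speed $O(\hbar)$. For $|s|\le t_0/\hbar$, the solution is bounded in $\Sigma_0$, equals $b\circ\Phi_s+O(\hbar)$, and is supported within $Ct_0$ of $\operatorname{supp}b$. Duhamel's formula and (6) give
$$e^{isA_0}\operatorname{Op}(b)e^{-isA_0}=\operatorname{Op}(b_s)+O(\hbar^N),\qquad e^{isA}\operatorname{Op}(\chi)=\operatorname{Op}(\chi_s)e^{isA_0}+O(\hbar^N),$$
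in operator norm and in $\|\cdot\|_1$, respectively. It therefore suffices to prove (16) for $A_0$ and cutoffs supported in $\frac34B$.

The quantity $\tau(\operatorname{Op}(\tilde\chi)e^{isA_0})$ does not change when a cutoff $\tilde\chi$ and the symbol $a$ are translated together. Differentiating in the first coordinate direction gives
$$\tau(\operatorname{Op}(\tilde\chi)G_se^{isA_0})=\frac is\,\tau(\operatorname{Op}(\partial_1\tilde\chi)e^{isA_0}),\qquad G_s=\int_0^1e^{iusA_0}\operatorname{Op}(\partial_1a)e^{-iusA_0}\,du.$$
Modulo $O(\hbar^N)$, the operator $G_s$ has a bounded symbol whose leading term is at least $c$ on $\frac34B$. By symbolic division there is a cutoff $\tilde\chi$, supported in $\operatorname{supp}\chi$, with $\|\operatorname{Op}(\tilde\chi)G_s-\operatorname{Op}(\chi)\|_1=O(\hbar^N)$. We thus gain a factor $1/s$, and iteration proves (16).

By (15) and nonstationary phase, $\mathcal D(e^{is\cdot})=O(\hbar^2+\hbar^3\langle s\rangle^K)$. For $\hbar^{-1/K}\le|s|\le t_0/\hbar$, we use (16) and nonstationary phase instead. Together these give
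$$\mathcal D(e^{is\cdot})=O(\hbar^2),\qquad|s|\le t_0/\hbar.\tag{17}$$

By Lemma 7(ii), we may replace $t_+$ by its product $f$ with a fixed cutoff. Then $|\hat f^{(j)}(s)|\le C\langle s\rangle^{-2-j}$ for $j\le2$. Split $f=f_0+f_1$ by a smooth frequency cutoff, so that $\hat f_0$ is supported in $|s|\le t_0/\hbar$ and $\hat f_1$ in $|s|\ge t_0/(2\hbar)$. By (17), $\mathcal D(f_0)=O(\hbar^2)$. Moreover, $|f_1(t)|\le C\hbar\langle t/\hbar\rangle^{-2}$, so $\int\phi f_1(a)=O(\hbar^2)$.

Choose $G\ge\langle\cdot\rangle^{-2}$ with $\hat G$ bounded and supported in $[-t_0,t_0]$. A multiple of the convolution of $\langle\cdot\rangle^{-2}$ with a Fejér kernel will do. Let $\chi$ be a real cutoff supported in $\frac12B$ and equal to $1$ near $\operatorname{supp}\phi$. Then $\operatorname{Op}(\phi)=\operatorname{Op}(\chi)\operatorname{Op}(\phi)\operatorname{Op}(\chi)+O(\hbar^\infty)$ in $\|\cdot\|_1$, and positivity gives
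$$|\tau(\operatorname{Op}(\phi)f_1(A))|\le C\hbar\,\tau\big(\operatorname{Op}(\chi)^2G(A/\hbar)\big)+O(\hbar^\infty).$$
By (16) and Fourier inversion, the last trace is $O(\hbar)$. ∎

The next lemma shows that local models can be rescaled.

**Lemma 10.** *Let $(A,a,\phi)$ be a local model. Let $0<r\le C$, $2\le\beta\le3$, $2\le k\le4$, and $\hbar'=\hbar/r^\beta\le1$. Let $\Lambda_1(y')=y_0+Uy'$, where $|y_0|\le C$, $\|U\|\le Cr$, and $\|U^{-1}\|\le Cr^{-2}$. Assume that:*

- *the frame $\Lambda\circ\Lambda_1$ satisfies $\|\Theta'\|\le C\hbar'$;*
- *$a'=r^{-k}a\circ\Lambda_1$ is bounded in some $\Sigma_K$;*
- *$\phi'\neq0$ is a cutoff with $\Lambda_1(\operatorname{supp}\phi')\subset\operatorname{supp}\phi$.*

*Then $(r^{-k}A,a',\phi')$ is a local model with parameter $\hbar'$.*

*Proof.* The new error operator is $r^{-k}E$. For $b\in\mathcal S$, write
$$\operatorname{Op}'(b)=\operatorname{Op}(\psi)\operatorname{Op}'(b)+\operatorname{Op}'(b_1),\qquad b_1=(1-\psi\circ\Lambda_1)\#'b.$$
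The function $1-\psi\circ\Lambda_1$ is bounded in $\Sigma_0$ and vanishes within distance $c/r$ of $\operatorname{supp}\phi'$. It is therefore $O(r^N)$ in $\Sigma_N$ for every $N$. So each Schwartz seminorm of $b_1$ is at most $r^N$ times a seminorm of $b$. If $b$ is a cutoff supported sufficiently near $\operatorname{supp}\phi'$, then $b_1=O(r^N\hbar'^N)$ in $\mathcal S$.

Apply the first condition in (5) to the first summand, using $\hbar\le Cr\hbar'$, and the second condition to the second summand. The factor $r^{-k}$, the change of frame in $\|\cdot\|_1$ and $\|\cdot\|_*$, and the replacement of $\hbar^{-K}$ by $\hbar'^{-K}$ together cost a fixed power of $1/r$. The factor $r^N$ absorbs it. ∎

**Normal forms.** For $m\in\{0,1\}$, put $q=2d-m$ and write $y=(t,x)\in\mathbb R^m\times\mathbb R^q$. A model has *type $(m,4)$* if
$$a(t,x)=e(t,x)(t-\gamma(x))^2+v(x),$$
with $e,\gamma,v$ bounded in some $\Sigma_K$, and
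$$|e|\ge c,\qquad|\partial_ta|\ge c|t-\gamma(x)|\qquad\text{on }\operatorname{supp}\phi.$$
For $m=0$, all terms and conditions involving $t$ or $e$ are omitted. Thus every model has type $(0,4)$. For $k\le3$, *type $(m,k)$* means that, in addition,
$$\sum_{j\le k}|\nabla^jv(x)|\ge c\qquad\text{on }\operatorname{supp}\phi.$$
After cutting off, we may assume that $e,\gamma,v$ are bounded in $\Sigma_0$. We prove the proposition successively for the types
$$(1,1),\ (1,2),\ (1,3),\ (1,4),\ (0,2),\ (0,3),\ (0,4).$$

For type $(1,1)$, we have $|t-\gamma|\le C|\nabla a|$ on $\operatorname{supp}\phi$. Hence $c\le|v|+|\nabla v|\le C(|a|+|\nabla a|)$ there, and Lemma 9 gives $\mathcal D_+=O(\hbar^2)$.

Type $(0,2)$ reduces to type $(1,4)$ as follows. Split $\phi$ into pieces of small fixed diameter $\varrho$. If $|a|+|\nabla a|\ge\varrho$ on a piece, Lemma 9 applies. Otherwise the piece contains a point where $|\nabla a|<\varrho$ and $|\nabla^2a|\ge c/2$. After a rotation, $|\partial_t^2a|\ge c'$ on a ball around this point whose radius does not depend on $\varrho$. For small $\varrho$, the equation $\partial_ta=0$ defines $t=\gamma(x)$ over a neighborhood of the piece. Taylor's formula in $t$ gives type $(1,4)$, with $v(x)=a(\gamma(x),x)$.

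The other five steps reduce type $(m,k)$ to type $(m,k-1)$, all by the following decomposition.

**The decomposition.** Put $\beta=2$ if $m=0$, and $\beta=1+k/2$ if $m=1$. Let $r_0=\hbar^{1/\beta}$, and define $\ell\ge0$ and $G$ by
$$\ell(x)^{24}=\sum_{j<k}|\nabla^jv(x)|^{24/(k-j)},\qquad G(y)=\ell(x)^{24}+|t-\gamma(x)|^{48/k}.$$
All exponents are even integers, so $\ell^{24}$ and $G$ are smooth.

Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $\chi\in C_c^\infty(\mathbb R^q)$ whose integer translates sum to $1$. For $r=2^ir_0$ with $i\ge0$, put
$$\zeta_{r_0}=\zeta(G/r_0^{24}),\qquad\zeta_r=\zeta(G/r^{24})-\zeta(G/(r/2)^{24})\quad(r>r_0).$$
Then $\phi$ is the sum of the pieces $\phi\,\zeta_r\,\chi(x/r-\nu)$, $\nu\in\mathbb Z^q$, and only $r\le C$ occur.

Given a point $(t_*,x_*)$ in the support of a piece, introduce the coordinates
$$x=x_*+rx',\qquad t=\gamma(x_*)+r\nabla\gamma(x_*)\cdot x'+r^{k/2}t'.$$
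Then $a'=r^{-k}a=e'(t'-\gamma'(x'))^2+v'(x')$, where $e'$ is $e$ in the new coordinates and
$$v'=r^{-k}v(x_*+rx'),\qquad\gamma'=r^{-k/2}\big(\gamma(x_*+rx')-\gamma(x_*)-r\nabla\gamma(x_*)\cdot x'\big).$$
These functions are bounded in $\Sigma_4$, because $\ell(x_*)\le2r$ and $k\le4$. The conditions on $e$ and $\partial_ta$ are preserved. Also, $\ell'=\ell/r$ and $G'=G/r^{24}$ are given by the same formulas in terms of $v'$ and $\gamma'$. The piece therefore becomes a cutoff $\phi'$.

The change of variables is a bounded shear combined with a diagonal dilation. An antisymmetric matrix has no $(t,t)$ entry, so $\|\Theta'\|\le C\hbar/r^\beta$. By Lemma 10 we obtain a local model with $\hbar'=(r_0/r)^\beta$. The piece contributes $r^{q+k+mk/2}\mathcal D'_+$ to $\mathcal D_+$, and
$$r^{k+mk/2}\hbar'^2=\hbar^2r^{-p},\qquad p=\begin{cases}4-k,&m=0,\\2-k/2,&m=1.\end{cases}$$

For $r=r_0$ we use $\mathcal D_+'=O(1)$. For $r>r_0$ we split $\phi'$ once more by means of $\zeta(a'/c_1)$, where $c_1$ is small and fixed. The part on which $|a'|\ge c_1$ gives $O(\hbar'^3)$ by Lemma 9.

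On the other part, $G'\ge2^{-24}$ and $|e'||t'-\gamma'|^2\le2c_1+\ell'^k$. For small $c_1$ this forces $\ell'\ge c$, so this part has type $(m,k-1)$. If it is nonzero, we call the piece *active* and take $(t_*,x_*)$ in the support of this part.

Let $N_r$ and $N_r^*$ count the nonzero and the active pieces at scale $r$. The bound for type $(m,k-1)$ yields
$$|\mathcal D_+|\le C\hbar^2\sum_rr^{q-p}\Big(N_r\frac{r_0}r+\mathsf L\,N_r^*\Big),\tag{18}$$
where $\mathsf L=1$ for type $(1,2)$ and $\mathsf L=\ln(2/\hbar)$ for the other types.

**Counting the pieces.** We always have $N_r\le Cr^{-q}$. If $k\le3$, then
$$N_r\le Cr^{1-q}.\tag{19}$$
Indeed, for small $r$ the type condition gives $|\nabla^kv(x_*)|\ge c/2$. Hence, on $B(x_*,r)$, some derivative of $v$ of order $k-1$ is $O(r)$ and has gradient bounded below. In a bounded region, the set of such points has measure $O(r)$, which proves (19).

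It follows that $r^{q-p}N_r\le C$ in all five cases. The terms of (18) containing $r_0/r$ therefore sum to $O(\hbar^2)$. It remains to estimate
$$\mathsf S=\sum_rr^{q-p}N_r^*.$$

*Type $(1,2)$.* Here $p=1$, and (19) gives $\mathsf S\le C\ln(2/\hbar)$.

*Type $(1,3)$.* Here $p=1/2$, and (19) gives $\mathsf S\le C\sum_rr^{1/2}\le C$.

*Types $(1,4)$ and $(0,4)$.* Here $p=0$. For an active piece, $\ell\asymp r$ on a ball $B(x_*,cr)$, because $\ell'^{24}$ is uniformly Lipschitz on bounded sets. A point of such a ball determines $r$ and $\nu$ up to boundedly many choices. These balls therefore have bounded overlap, and $\mathsf S\le C$.

*Type $(0,3)$.* Here $p=1$. After a partition of unity, a rotation, and removal of the pieces of type $(0,2)$, we may assume that $|\partial_1^3v|\ge c$ on a ball $2B$ with $\operatorname{supp}\phi\subset B$. Then $Z=\{\partial_1^2v=0\}\cap2B$ is a smooth hypersurface of bounded area.

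Consider an active piece with $r$ small; the others contribute $O(1)$. Since $|\partial_1^2v(x_*)|\le2r$, there is a point $\bar x=x_*+ru\,\mathbf e_1\in Z$ with $|u|\le C$. Put $\bar\ell=\ell(\bar x)/r$, which is bounded. Taylor's formula along the segment and the Lipschitz bound for $\ell'^{24}$ give
$$c|u|^3\le2c_1+C\bar\ell,\qquad2^{-24}\le\bar\ell^{\,24}+C|u|.$$
The constants do not depend on $c_1$. For small $c_1$, these inequalities force $\bar\ell\ge c$.

Thus $\ell\asymp r$ on $B(\bar x,cr)$, and these balls again have bounded overlap. Each of them meets $Z$ in a set of area at least $cr^{q-1}$. Hence $\mathsf S\le C$.

In every case $\mathsf L\,\mathsf S\le C\ln(2/\hbar)$, and (18) proves the proposition. ∎

## References

[1] T. Allard and H. Bölcskei, *Entropy and minimax risk of hypoelliptic pseudodifferential operators*, arXiv:2603.23744.

[2] T. Allard, *Metric entropy and minimax risk of ellipsoids with an application to Pinsker's theorem*, arXiv:2510.22441.

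[3] M. Dauge and D. Robert, *Weyl's formula for a class of pseudodifferential operators with negative order on $L^2(\mathbb R^n)$*, Lecture Notes in Math. 1256, Springer, 1987.

[4] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[5] I. Dumer, M. S. Pinsker, and V. V. Prelov, *On coverings of ellipsoids in Euclidean spaces*, IEEE Trans. Inform. Theory 50 (2004).

[6] C. Fefferman and D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA 75 (1978).

[7] B. Helffer and D. Robert, *Riesz means of bound states and semiclassical limit connected with a Lieb–Thirring's conjecture*, Asymptotic Anal. 3 (1990).

[8] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[9] V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications I*, Springer, 2019. See also *100 years of Weyl's law*, arXiv:1608.03963.

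[10] S. Mikkelsen, *Optimal semiclassical spectral asymptotics for differential operators with non-smooth coefficients*, arXiv:2209.06371.

[11] M. S. Pinsker, *Optimal filtering of square-integrable signals in Gaussian noise*, Probl. Inf. Transm. 16 (1980).

[12] C. A. Rogers, *A note on coverings*, Mathematika 4 (1957).

[13] L. Zielinski, *Sharp semiclassical estimates for the number of eigenvalues below a degenerate critical level*, Asymptotic Anal. 53 (2007), 97–123.

## Appendix A. Review of the Weyl–Hörmander Calculus

We use the normalization
$$a^Wf(x)=\iint a\Big(\frac{x+y}2,\omega\Big)e^{2\pi i(x-y)\cdot\omega}f(y)\,dy\,d\omega.$$
The left and right quantizations use $a(x,\omega)$ and $a(y,\omega)$ instead. The antisymmetric matrix $\Theta_0$ is defined by
$$\nabla a\cdot\Theta_0\nabla b=\frac1{2\pi}(\partial_xa\cdot\partial_\omega b-\partial_\omega a\cdot\partial_xb).$$
For an antisymmetric $\Theta$, put $\Theta^j(a,b)=(\partial_y\cdot\Theta\partial_{y'})^j\,a(y)b(y')|_{y'=y}$.

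A *Hörmander metric* is a slowly varying, temperate metric $g$ with $g\le g^\sharp$, where $g^\sharp$ is the symplectic dual metric. Its *Planck function* is $h=\sup(g/g^\sharp)^{1/2}\le1$. It is *symmetric* if each form $g_z$ is invariant under $(x,\omega)\mapsto(x,-\omega)$. A *$g$-weight* is a positive function that is slowly varying and temperate for $g$. The class $S(w,g)$ consists of the functions whose derivatives of each order along $g_z$-unit vectors are $O(w(z))$.

We use the following facts from [8, Sections 18.4–18.6]. All estimates are uniform on bounded sets of symbols.

1. For every small radius there is a partition of unity $\phi_j\ge0$, bounded in $S(1,g)$ and supported in $g$-balls $B_j$ of that radius, such that the balls $4B_j$ have bounded overlap. The series $\sum_j\phi_j^W$ converges weakly to the identity.

2. If $a\in S(w_1,g)$ and $b\in S(w_2,g)$, then
$$a\#b-\sum_{j<N}\frac{(i/2)^j}{j!}\Theta_0^j(a,b)\in S(w_1w_2h^N,g).$$

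3. Symbols in $S(w,g)$ give bounded operators if $w$ is bounded, and compact operators if $w\to0$ at infinity.

4. If $g$ is symmetric, the left and right quantizations of $a\in S(w,g)$ have Weyl symbols $a\pm\frac i{4\pi}\partial_x\cdot\partial_\omega a$ modulo $S(wh^2,g)$.

5. (Fefferman–Phong [6].) If $a\ge0$ is bounded in $\Sigma_0$, then $a(\sqrt\hbar\,\cdot)^W\ge-C\hbar^2$.

By temperateness, $g$, $g^\sharp$, $w$, and $1/w$ grow at most polynomially. If $h\le C\langle z\rangle^{-\delta}$, it follows that $\bigcap_NS(wh^N,g)=\mathcal S$. Symbols that are elliptic near infinity then have two-sided parametrices modulo $\mathcal S$.

Finally, consider a frame with $\|\Theta\|\le C\hbar$. Put $\Theta$ in normal form by a rotation of $y$. By metaplectic invariance, $\operatorname{Op}(a)$ is then unitarily equivalent to the Weyl quantization of $a((\sqrt{\hbar_i}\,x_i,\sqrt{\hbar_i}\,\omega_i)_{i\le d})$, where $0<\hbar_i\le C\hbar$.

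Fact 2 therefore holds with $\Theta$ in place of $\Theta_0$: for $a\in\Sigma_K$ and $b\in\Sigma_{K'}$, with $K,K'\in\mathbb R$, the remainder is $O(\hbar^N)$ in $\Sigma_{K+K'}$, uniformly in the frame. The norm $\|\operatorname{Op}(a)\|$ is bounded by a fixed seminorm of $\Sigma_0$. By [4, Theorem 9.4], for $b\in\mathcal S$,
$$\|\operatorname{Op}(b)\|_1\le C\sum_{|\alpha|\le2d+1}\|\partial^\alpha b\|_{L^1},\qquad\tau(\operatorname{Op}(a)\operatorname{Op}(b))=\int a\#b=\int ab.$$
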